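\documentclass[oneside,openany]{amsbook}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Short Proofs for Relative Fractal Drums:\\
Convergence, Quasiperiodicity and Hyperfractality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41, 28A80; Secondary 11J86, 28A75, 30B40}

\begin{abstract}
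Lapidus, Radunovi\'c and \v Zubrini\'c identified the abscissa of
convergence of the distance zeta function of a relative fractal drum with
its upper box dimension. They also constructed drums which are both
transcendentally $\infty$-quasiperiodic and maximally hyperfractal. We give
short, self-contained proofs of both theorems at full strength. In the
second, the tube formula and the natural boundary each follow from a
geometric series and dominated convergence, and the case of Baker's theorem
that is needed is proved as well. The same argument yields compact subsets
of $\R$ with prescribed quasiperiods.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Glossary}

{\parindent=0pt \parskip=4pt
$A_t$, the $t$-neighborhood of $A$\dotfill\S\ref{drums}

$(A,\Om)$, a relative fractal drum (RFD)\dotfill\S\ref{drums}

$C^{(m,a)}$, a generalized Cantor set\dotfill\S\ref{qpsec}

$D(f)$, $D_{\rm hol}(f)$, $D_{\rm mer}(f)$, the three abscissae of
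$f$\dotfill\S\ref{notation}

$\M_*^r$, $\M^{*r}$, $\overline{\dim}_B$, Minkowski contents and upper box
dimension\dotfill\S\ref{notation}

$\zeta_{A,\Om}$, $\tilde\zeta_{A,\Om}$, the distance and tube zeta
functions\dotfill\S\ref{drums}
\par}

\chapter*{Preface}

Two results have a claim to be called the main theorem of the memoir
\cite{rfd}. The theorem of its \S2.1 locates the half-plane of convergence
of a relative distance zeta function, and the whole theory rests on it. The
theorem of its \S2.6, which is deeper, produces quasiperiodic drums whose
zeta functions are singular at every point of the boundary of that
half-plane. We prove both, as Theorems \ref{abscissa} and \ref{qp}, using no
result from the theory of fractal zeta functions and quoting no
transcendence theorem.

\chapter{Introduction}

\section{From fractal strings to hyperfractals}

The theory of complex dimensions began with fractal strings; see
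\cite{LapPo,LvF}. Its extension to compact sets and to relative fractal drums
is due to Lapidus, Radunovi\'c and \v Zubrini\'c \cite{rfd,dtzf,mezf,fzf}.

\subsection{The abscissa of convergence}
For the proof of the first theorem, \cite{rfd} refers to the case of bounded
sets, \cite[Theorem 2.5]{dtzf}. That proof combines an integrability result
of Harvey and Polking \cite{HarPol}, an identity between the distance and tube
integrals, a divergence lemma, and an estimate of difference quotients. It is
noted there that the lemmas can be derived from the layer cake formula, which
we also use. The underlying principle is the classical formula for the
abscissa of a Laplace--Stieltjes transform \cite[Chapter II]{Wid}.

\subsection{Quasiperiodic hyperfractals}
The proof of the second theorem in \cite{rfd} starts from closed formulas,
stated there without proof, for the tube function, the two Minkowski contents
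and the zeta function of a generalized Cantor set. It rescales them, sums over
infinitely many Cantor sets, and quotes Baker's theorem \cite{Bak}. Related
constructions appear in \cite{mezf} and \cite[\S4.6]{fzf}, and in \cite{Ra}
for sets at infinity.

The drums in Theorem \ref{qp} are those of \cite{rfd}, and our tools are
classical. Summing over complementary intervals is the basic device of fractal
string theory \cite{LapPo,LvF}. Completing a one-sided sum to a periodic
two-sided sum is familiar from the lattice case of renewal theory; see, e.g.,
\cite{Lal}. Natural boundaries formed by dense poles go back to Poincar\'e (see
\cite[\S4]{SauTio}), and it is standard to detect such poles by radial limits;
see, e.g., \cite[Lemma 4.5]{Ng}.

\section{Relative fractal drums and their zeta functions}\label{drums}

For $A\subseteq\R^N$ and $t>0$, put $A_t:=\{x:d(x,A)<t\}$. Lebesgue measure is
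written $|\cdot|$.

\begin{defn}[\cite{rfd}]
A \emph{relative fractal drum} (RFD) is a pair $(A,\Om)$ of nonempty subsets of
$\R^N$ such that $\Om$ is open, $|\Om|<\infty$, and $\Om\subseteq A_\delta$ for
some $\delta>0$. Its \emph{distance} and \emph{tube zeta functions} are given,
for large $\re s$, by
\[
\zeta_{A,\Om}(s):=\int_\Om d(x,A)^{s-N}\dd x,\qquad
\tilde\zeta_{A,\Om}(s):=\int_0^\delta t^{s-N-1}|A_t\cap\Om|\dd t.
\]
A bounded set $A$ is identified with the RFD $(A,A_\delta)$.
\end{defn}

Fubini's theorem gives
$\zeta_{A,\Om}(s)=\delta^{s-N}|\Om|+(N-s)\tilde\zeta_{A,\Om}(s)$ for $\re s>N$.
Hence the two functions have the same singularities away from $s=N$, and we work
with $\zeta_{A,\Om}$ only.

\section{Overview of the main results}

\textbf{Overview of Chapter \ref{main}.}
In \S\ref{holsec}, all three parts of Theorem \ref{abscissa} are deduced from a
single pair of implications, \eqref{chain}. Part $(c)$ comes out under a weaker
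hypothesis than in \cite{rfd}.

The main result of \S\ref{qpsec} is Theorem \ref{qp}. Its proof rests on one
observation. If a gap of half-length $\rho$ is given the weight $2\rho^D$, then
all generations of gaps of the $i$-th Cantor set have the same total weight
$w_i$, and the size hypothesis of the theorem gives $\sum_iw_i<\infty$. This one
series dominates both the tube function and the zeta function. The Minkowski
contents of the Cantor sets and the scaling lemmas are no longer needed.

The argument also justifies two limit passages which are incomplete in
\cite{rfd}. There, the Cantor tube formula is applied to all the Cantor sets at
once, although its range of validity shrinks to zero as $i\to\infty$. Moreover,
the poles of the summands are taken to be singularities of the infinite sum.

The arithmetic assertion of Theorem \ref{qp} is a restatement of Baker's theorem
for logarithms of integers, so it cannot be bypassed. We prove it in
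\S\ref{bakersec}. A reader willing to quote it, as is done in \cite{rfd}, may skip
that section.

\medskip
\textbf{Overview of Chapter \ref{compl}.}
This chapter is not used in the proofs of the two theorems. Corollary \ref{presc}
shows that the mere existence of transcendentally $\infty$-quasiperiodic maximal
hyperfractals does not require Baker's theorem. It also gives algebraically
quasiperiodic compact sets. Example \ref{cancel} shows that poles of the summands
can indeed cancel when the periods are commensurable.

\section{Notation}\label{notation}

For $r\in\R$, the \emph{upper Minkowski content} and the \emph{upper box
dimension} of an RFD are
\[
\M^{*r}(A,\Om):=\limsup_{t\to0^+}\frac{|A_t\cap\Om|}{t^{N-r}},\qquad
\overline{\dim}_B(A,\Om):=\inf\{r:\M^{*r}(A,\Om)=0\}.
\]
The lower content $\M_*^r$ and the lower dimension are defined with $\liminf$, and
$\dim_B$ is the common value of the two dimensions when they agree. The RFD is
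\emph{Minkowski nondegenerate} if $0<\M_*^D\le\M^{*D}<\infty$ for some $D$; then
$\dim_B(A,\Om)=D$.

We write $D(f)$, $D_{\rm hol}(f)$ and $D_{\rm mer}(f)$ for the infimum of those
$\alpha$ such that, on $\{\re s>\alpha\}$, the integral $f$ converges absolutely,
continues holomorphically, or continues meromorphically, respectively. The
\emph{critical line} is $\{\re s=D(f)\}$. We let $\I:=\sqrt{-1}$ and
$0^\gamma:=+\infty$ for $\gamma<0$, while $0^z$ and $0^z\log0$ are read as $0$ for
$\re z>0$.

\chapter{Convergence and singularities of relative zeta functions}\label{main}

\section{The half-plane of holomorphicity}\label{holsec}

The following theorem contains the main result of \cite[\S2.1]{rfd}. In part $(c)$,
it is assumed there that $\dim_B(A,\Om)$ exists and that the \emph{lower} content
is positive.

\begin{theorem}\label{abscissa}
Let $(A,\Om)$ be an RFD in $\R^N$, and put $D:=\overline{\dim}_B(A,\Om)$.

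$(a)$ On $\{\re s>D\}$, the function $\zeta_{A,\Om}$ is holomorphic and
\[
\zeta_{A,\Om}'(s)=\int_\Om d(x,A)^{s-N}\log d(x,A)\dd x.
\]

$(b)$ $D(\zeta_{A,\Om})=D$.

$(c)$ If $-\infty<D<N$ and $\M^{*D}(A,\Om)>0$, then
$\zeta_{A,\Om}(\sigma)\to+\infty$ as $\sigma\to D^+$ in $\R$. In particular,
$D_{\rm hol}(\zeta_{A,\Om})=D$.
\end{theorem}

\begin{proof}
Let $d$ be the restriction of $d(\cdot,A)$ to $\Om$. Put $V(t):=|\{d<t\}|$ and
$J(\sigma):=\int_\Om d^{\sigma-N}\in[0,+\infty]$. We claim that for $r<\sigma<N$,
\begin{equation}\label{chain}
J(r)<\infty\ \Longrightarrow\ \M^{*r}(A,\Om)=0\ \Longrightarrow\ J(\sigma)<\infty.
\end{equation}
If $J(r)<\infty$, then $d>0$ a.e., and
$t^{r-N}V(t)\le\int_{\{d<t\}}d^{r-N}\to0$ as $t\to0^+$. If $\M^{*r}(A,\Om)=0$, then
$V(t)\le Ct^{N-r}$ on $(0,1]$ for some $C$, and so
\[
J(\sigma)=\int_0^\infty|\{d^{\sigma-N}>y\}|\dd y
\le|\Om|+C\int_1^\infty y^{-\frac{N-r}{N-\sigma}}\dd y<\infty.
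\]

$(b)$ For $r>N$ we have both $J(r)<\infty$ and $\M^{*r}(A,\Om)=0$, since $d$ is
bounded and $|\Om|<\infty$. Thus $D$ and $D(\zeta_{A,\Om})$ are at most $N$. The
first implication in \eqref{chain} now gives $D\le D(\zeta_{A,\Om})$, and the second
gives $J(\sigma)<\infty$ for all $\sigma>D$.

$(a)$ We may discard the set $\{d=0\}$: it is null if $D<N$, by $(b)$, and the
integrands vanish on it if $D=N$. Let $\sigma:=\re s$ and $0<\eta<\sigma-D$. For
$|z|\le\eta$, the absolute values of the terms of
$d^{s+z-N}=\sum_{n\ge0}d^{s-N}(z\log d)^n/n!$ have sum at most
$d^{\sigma-\eta-N}+d^{\sigma+\eta-N}$, which is integrable. Termwise integration
expresses $\zeta_{A,\Om}(s+z)$ as a power series in $z$ with the stated linear
coefficient.

$(c)$ The first implication in \eqref{chain} forces $J(D)=+\infty$. Fatou's lemma
gives $\liminf_{\sigma\to D^+}J(\sigma)\ge J(D)$.
\end{proof}

\section{Quasiperiodic and maximally hyperfractal drums}\label{qpsec}

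We first recall three definitions from \cite{rfd}.

\begin{defn}
Let $m\ge2$ be an integer and $0<a<1/m$. Remove from $[0,1]$ exactly $m-1$ open
intervals (\emph{gaps}) of length $(1-ma)/(m-1)$, so as to leave $m$ closed
intervals of length $a$. Repeat the operation, to scale, in each remaining interval,
indefinitely. What is left is the \emph{generalized Cantor set} $C^{(m,a)}$. It is a
null set, because $(ma)^k\to0$.
\end{defn}

\begin{defn}\label{qpdef}
An RFD in $\R^N$ is \emph{$\infty$-quasiperiodic}, with \emph{quasiperiods}
$(T_i)_{i\ge1}$, if the $T_i$ are linearly independent over $\Q$ and
\[
|A_t\cap\Om|=t^{N-D}\big(G(\log t^{-1})+o(1)\big)\quad\text{as }t\to0^+.
\]
Here $G\ge0$ has positive and finite lower and upper limits at $+\infty$, and
$G(\tau)=H(\tau,\tau,\dots)$ for a function $H:\ell^\infty(\R)\to\R$ having minimal
period $T_i$ in its $i$-th variable. The RFD is \emph{transcendentally}
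$\infty$-quasiperiodic if the $T_i$ are linearly independent over the field
$\overline\Q$ of algebraic numbers,\footnote{This property is called ``algebraic
independence'' in \cite{rfd}.} and \emph{algebraically} $\infty$-quasiperiodic
otherwise.
\end{defn}

\begin{defn}
An RFD is \emph{maximally hyperfractal} if its zeta function has no meromorphic
continuation to a neighborhood of any point of the critical line. In particular,
every point of that line is then a nonremovable singularity.
\end{defn}

We can now state the main result of \cite[\S2.6]{rfd}.

\begin{theorem}\label{qp}
Fix $D\in(0,1)$ and integers $m_i\ge2$, $i\ge1$, whose logarithms are linearly
independent over $\Q$. Put $a_i:=m_i^{-1/D}$ and $T_i:=(\log m_i)/D$. Let $\Om_i$ be
disjoint nonempty open intervals with
\begin{equation}\label{size}
|\Om_i|\le C_1m_i^{1-1/D}c_i^{1/D},\qquad
\text{where }\ C_1,c_i>0\ \text{ and }\ \sum_ic_i<\infty.
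\end{equation}
Let $A_i:=|\Om_i|\,C^{(m_i,a_i)}+\inf\Om_i$, $A:=\bigcup_iA_i$ and
$\Om:=\bigcup_i\Om_i$. Then:

$(a)$ $(A,\Om)$ is a Minkowski nondegenerate RFD of dimension $D$, and it is
$\infty$-quasiperiodic with quasiperiods $(T_i)_{i\ge1}$.

$(b)$ $(A,\Om)$ is maximally hyperfractal, and
$D(\zeta_{A,\Om})=D_{\rm mer}(\zeta_{A,\Om})=D$.

$(c)$ The numbers $1/D,T_1,T_2,\dots$ are linearly independent over $\overline\Q$.
Hence $(A,\Om)$ is transcendentally $\infty$-quasiperiodic.
\end{theorem}

An open interval of length $2\rho$ in $\Om\setminus A$, with both endpoints in $A$,
contributes
\begin{equation}\label{gap}
2\min(t,\rho)\ \text{ to }\ |A_t\cap\Om|,\qquad
2\int_0^\rho x^{s-1}\dd x=\frac{2\rho^s}{s}\ \text{ to }\ \zeta_{A,\Om}(s).
\end{equation}
We shall therefore need the following lemma about sums of such terms.

\begin{lemma}\label{key}
Let $D\in(0,1)$, and let $w_i,r_i,T_i$ be positive numbers such that
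$\sum_iw_i<\infty$, $\sup_ir_i<\infty$ and $T_i\to\infty$. For $i\ge1$ and $k\ge0$,
define real numbers $\rho_{ik}$ and $n_{ik}$ by $\rho_{ik}=r_i\E^{-kT_i}$ and
$2n_{ik}\rho_{ik}^D=w_i$. Put
\[
V(t):=\sum_{i,k}2n_{ik}\min(t,\rho_{ik}),\qquad Z(s):=\sum_{i,k}2n_{ik}\rho_{ik}^s.
\]

$(a)$ There are a constant $K$ and continuous functions $G_i$ of minimal period
$T_i$, with $0<G_i\le Kw_i$, such that
\[
t^{D-1}V(t)=\sum_iG_i(\log t^{-1})+o(1)\quad\text{as }t\to0^+.
\]

$(b)$ $Z$ is holomorphic on $\{\re s>D\}$. If $T_i/T_j\notin\Q$ for all $i\ne j$,
then $Z$ has no meromorphic continuation to a neighborhood of any point of
$\{\re s=D\}$.
\end{lemma}

\begin{proof}
$(a)$ With $\varphi(u):=\min(\E^{-Du},\E^{(1-D)u})$ and $\tau:=\log t^{-1}$, we have
\[
t^{D-1}V(t)=\sum_iw_i\sum_{k\ge0}\varphi(\tau+\log r_i-kT_i).
\]
Extend the inner sum to all $k\in\Z$; that is, let
$G_i(\tau):=w_ig_i(\tau+\log r_i)$, where $g_i(u):=\sum_{k\in\Z}\varphi(u-kT_i)$. The
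function $g_i$ is $T_i$-periodic, and summing over $k\le0$ and $k\ge1$ separately gives
\[
g_i(u)=\frac{\E^{-Du}}{1-\E^{-DT_i}}+\frac{\E^{(1-D)(u-T_i)}}{1-\E^{-(1-D)T_i}}
\qquad(0\le u\le T_i).
\]
So $g_i$ is continuous and positive, and it is bounded by a constant $K$ independent of
$i$, because $\inf_iT_i>0$. Being strictly convex on $[0,T_i]$, it attains its maximum
exactly on $T_i\Z$. Thus $T_i$ is its minimal period.

For each $i$, the added terms (those with $k<0$) have sum at most $Kw_i$. This sum is
also at most $w_i(t/r_i)^D/(\E^{DT_i}-1)$, which tends to $0$ with $t$. By dominated
convergence, the total added over all $i$ is $o(1)$.

$(b)$ Let $s=D+\eps+\I y$ with $\eps>0$ and $y\in\R$. Summing over $k$, we obtain
\begin{equation}\label{Z}
Z(s)=\sum_i\frac{w_ir_i^{s-D}}{1-\E^{-T_i(s-D)}},\qquad
\frac{\eps}{|1-\E^{-T_i(s-D)}|}\le\frac{\eps}{1-\E^{-T_i\eps}}\le\eps+\frac1{T_i},
\end{equation}
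where the last inequality is $\E^x\ge1+x$ with $x=T_i\eps$. The series therefore
converges locally uniformly on $\{\re s>D\}$, and dominated convergence gives
\begin{equation}\label{radial}
\lim_{\eps\to0^+}\eps\,Z(D+\eps+\I y)
=\sum_{i\,:\ yT_i\in2\pi\Z}\frac{w_ir_i^{\I y}}{T_i}.
\end{equation}
Take $y=2\pi k/T_j$ with $k\in\Z\setminus\{0\}$. By the irrationality assumption, the
last sum has the single term $i=j$, so $Z$ is unbounded near $D+\I y$. These points are
dense in $\{\re s=D\}$, since $T_j\to\infty$. A meromorphic function is locally bounded
outside a discrete set, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qp}]
\emph{Step} 1 (the gaps). By \eqref{size}, $|\Om|\le C_1\sum_ic_i^{1/D}<\infty$. Since
$\partial\Om_i\subseteq A$ for all $i$, the pair $(A,\Om)$ is an RFD. Up to a null set,
$\Om_i$ is the union of the gaps of $A_i$. These have their endpoints in $A$ and do not
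meet $A$, because $A_j\subseteq\overline{\Om_j}$ is disjoint from $\Om_i$ for $j\ne i$. In
generation $k\ge0$ there are $n_{ik}=(m_i-1)m_i^k$ gaps, of half-length
\[
\rho_{ik}=r_ia_i^k=r_i\E^{-kT_i},\qquad
r_i:=\frac{(1-m_ia_i)|\Om_i|}{2(m_i-1)}\le\frac{|\Om_i|}{m_i}.
\]
As $m_ia_i^D=1$, the weight
\[
w_i:=2n_{ik}\rho_{ik}^D=2(m_i-1)r_i^D\le2m_i^{1-D}|\Om_i|^D\le2C_1^Dc_i
\]
is independent of $k$ and summable in $i$. The $T_i$ are linearly independent over $\Q$.
In particular the integers $m_i$ are distinct, so $T_i\to\infty$. Thus Lemma \ref{key}
applies, and by \eqref{gap},
\[
|A_t\cap\Om|=V(t),\qquad \zeta_{A,\Om}(s)=Z(s)/s\quad(\re s>D).
\]

\emph{Step} 2 (the conclusions). Put $H(\tau_1,\tau_2,\dots):=\sum_iG_i(\tau_i)$ and
$G:=\sum_iG_i$. Then $0<\min G_1\le G\le K\sum_iw_i$, so Lemma \ref{key}$(a)$ proves
$(a)$. By Theorem \ref{abscissa}$(b)$, the critical line is $\{\re s=D\}$, so Lemma
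\ref{key}$(b)$ proves $(b)$. After multiplication by $D$, the numbers in $(c)$ become
$1,\log m_1,\log m_2,\dots$, whose independence is proved in the next section.
\end{proof}

\section{Linear independence of the quasiperiods}\label{bakersec}

The result of this section and the extrapolation method are Baker's
\cite[Chapter 2]{Bak}, and we claim no novelty for either. That the method needs only
functions of one variable is known; see \cite[Chapter 8]{Wal1} and \cite[\S6]{Wal2}. In our
case the proof is short for two reasons. The basic functions take integer values at positive
integers. They are also real, so that Rolle's theorem ends the argument, as in the treatment
of the real Gel'fond--Schneider theorem in \cite{GelLin}.

\begin{theorem}[Baker]\label{baker}
Let $m_1,\dots,m_n$ be positive integers whose logarithms $\ell_j:=\log m_j$ are linearly
independent over $\Q$. Then $1,\ell_1,\dots,\ell_n$ are linearly independent over
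$\overline\Q$.
\end{theorem}

We shall use two standard facts.

\smallskip
(i) (Siegel's lemma.) \emph{A system of $E\ge1$ homogeneous linear equations in $U\ge2E$
unknowns, with integer coefficients of modulus at most an integer $B\ge1$, has a nonzero
integer solution with entries of modulus at most $P:=2UB$.} Indeed, the $(P+1)^U$ points of
$\{0,\dots,P\}^U$ have at most $(P^2+1)^E$ images, so two of them have the same image.

\smallskip
(ii) \emph{A nonempty finite sum $\sum_jP_j(x)\E^{\omega_jx}$, with distinct real $\omega_j$
and nonzero real polynomials $P_j$, has fewer than $\sum_j(1+\deg P_j)$ real zeros.} Indeed,
dividing by $\E^{\omega_1x}$ and differentiating lowers this count by one, and the claim
follows by induction from Rolle's theorem.

\begin{proof}[Proof of Theorem \ref{baker}]
Suppose not. After renumbering and clearing denominators, we have
\begin{equation}\label{rel}
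q\ell_n=\beta_0+\beta_1\ell_1+\dots+\beta_{n-1}\ell_{n-1},
\end{equation}
where $q$ is a positive integer and the $\beta_j$ lie in the ring of integers $\mathcal O$ of
a number field $\mathbb K\subset\mathbb C$. For $\alpha\in\mathcal O$, let $\|\alpha\|$ be the
largest modulus of a conjugate of $\alpha$. Let $h$ be a large power of $2$, and put
\[
L:=h^{2n+2},\qquad M:=h^2L,\qquad \kappa:=(2n+2)(n+1),
\]
so that $M^nh=L^{n+1}/h$ and $h^\kappa=L^{n+1}$. The letter $C$ denotes positive constants
depending only on the data in \eqref{rel} and on $\mathbb K$.

\smallskip
\emph{Step} 1 (splitting the derivative). For
$\lambda=(\lambda_0,\dots,\lambda_n)\in\{0,\dots,L-1\}^{n+1}$, let
\[
f_\lambda(z):=z^{\lambda_0}\E^{(\lambda_1\ell_1+\dots+\lambda_n\ell_n)z}.
\]
Different $(\lambda_1,\dots,\lambda_n)$ give different exponents, so these functions are
linearly independent by (ii). On their complex span, define commuting linear operators by
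\[
\Delta_0f_\lambda:=\lambda_n\beta_0f_\lambda
+q\lambda_0f_{(\lambda_0-1,\lambda_1,\dots,\lambda_n)},\qquad
\Delta_jf_\lambda:=(q\lambda_j+\lambda_n\beta_j)f_\lambda\quad(1\le j<n),
\]
the second term of $\Delta_0f_\lambda$ being absent if $\lambda_0=0$. Relation \eqref{rel} gives
\begin{equation}\label{split}
q\,\frac{\mathrm d}{\mathrm dz}=\Delta_0+\ell_1\Delta_1+\dots+\ell_{n-1}\Delta_{n-1}.
\end{equation}
For a multi-index $\mu$, write $\Delta^\mu:=\Delta_0^{\mu_0}\cdots\Delta_{n-1}^{\mu_{n-1}}$ and
$|\mu|:=\sum_j\mu_j$. If $|\mu|<M$, then
$\Delta^\mu f_\lambda=\sum_{\lambda'}\alpha_{\lambda'}f_{\lambda'}$ with
$\alpha_{\lambda'}\in\mathcal O$ and
$\sum_{\lambda'}\|\alpha_{\lambda'}\|\le(CL)^M\le h^{CM}$. Also,
$|f_\lambda(z)|\le\E^{CL|z|}$, and $f_\lambda(x)\in\Z$ for every positive integer $x$. Hence,
for $f=f_\lambda$, $|\mu|<M$, $z\in\mathbb C$ and such $x$,
\begin{equation}\label{bounds}
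|\Delta^\mu f(z)|\le h^{CM}\E^{CL|z|},\qquad
\Delta^\mu f(x)\in\mathcal O,\qquad
\|\Delta^\mu f(x)\|\le h^{CM}\E^{CLx}.
\end{equation}

\emph{Step} 2 (the auxiliary function). We seek a nonzero $f=\sum_\lambda p_\lambda f_\lambda$,
with $p_\lambda\in\Z$, which for $k=1,\dots,\kappa$ satisfies
\begin{equation}\tag{$P_k$}
\Delta^\mu f(x)=0\quad\text{for all }|\mu|<M/2^k\text{ and }x=1,\dots,h^k.
\end{equation}
Condition $(P_1)$ consists of at most $M^nh=L^{n+1}/h$ linear equations in the $L^{n+1}$
unknowns $p_\lambda$. Write them in a fixed $\Z$-basis of $\mathcal O$, in which the
coordinates of any $\alpha$ are bounded by $C\|\alpha\|$. For $h\ge2[\mathbb K:\Q]$, we obtain
at most $L^{n+1}/2$ equations. Their coefficients are integers bounded by $h^{CM}$, by
\eqref{bounds} and because $Lh\le M$. By (i), there is a nonzero solution with
$|p_\lambda|\le h^{CM}$. The resulting $f$ satisfies $(P_1)$, and also \eqref{bounds} with a
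larger $C$.

\smallskip
\emph{Step} 3 (extrapolation). Assume $(P_k)$, where $1\le k<\kappa$, and put $R:=h^k$ and
$S:=M/2^{k+1}$, an integer for large $h$. Let $g:=\Delta^\mu f$ with $|\mu|<S$, and let
$x\in\{1,\dots,hR\}$. By \eqref{split} and $(P_k)$, the function $g$ vanishes to order at least
$S$ at each of $1,\dots,R$. So $g(z)/\prod_{j=1}^R(z-j)^S$ is entire. We apply the maximum
principle to it on $|z|\le3hR$. Since $|x-j|\le hR$, while $|z-j|\ge2hR$ on the boundary, we get
\[
|g(x)|\le2^{-RS}h^{CM}\E^{CLhR}.
\]
The other conjugates of $g(x)$ are bounded by \eqref{bounds}. Using $S\ge M/2^\kappa$, $R\ge h$
and $Lh=M/h$, we find that
\[
|\mathrm N_{\mathbb K/\Q}(g(x))|\le2^{-RS}h^{CM}\E^{CLhR}
\le\exp\Big(MR\Big(-\frac{\log2}{2^\kappa}+C\,\frac{1+\log h}{h}\Big)\Big).
\]
This is less than $1$ once $h$ is large, uniformly in $k$, $\mu$ and $x$. The norm is a rational
integer, so $g(x)=0$. This proves $(P_{k+1})$.

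Finally, $(P_\kappa)$ with $\mu=0$ shows that $f$ has at least $h^\kappa=L^{n+1}$ real zeros,
contrary to (ii). This proves Theorem \ref{baker} and completes the proof of Theorem \ref{qp}.
\end{proof}

\chapter{Prescribed quasiperiods and cancellation of poles}\label{compl}

\section{Compact sets with prescribed quasiperiods}

Logarithms of integers enter Theorem \ref{qp} only because a Cantor set splits into a whole
number of pieces. Lemma \ref{key} allows real multiplicities $n_{ik}$, and rounding them is
harmless.

\begin{cor}\label{presc}
Let $D\in(0,1)$, and let $T_i\to\infty$ be positive and linearly independent over $\Q$. There is
a compact set $A\subset\R$ of box dimension $D$ which is Minkowski nondegenerate, maximally
hyperfractal, and $\infty$-quasiperiodic with quasiperiods $(T_i)_{i\ge1}$.
\end{cor}

\begin{proof}
In Lemma \ref{key}, take $r_i=w_i=2^{-i}$. Then $\sum_{i,k}\rho_{ik}^\sigma<\infty$ for every
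$\sigma>0$. For each $(i,k)$, take $\lceil n_{ik}\rceil$ intervals of length $2\rho_{ik}$. Their
total length $b$ is at most $Z(1)+2\sum_{i,k}\rho_{ik}<\infty$. Enumerate them and lay them end to
end, starting from $0$. Let $A$ consist of their endpoints together with $b$; then $A$ is compact.

We apply \eqref{gap} with $\Om:=(-1,b+1)$, the $1$-neighborhood of $A$. For $t<1$,
\[
0\le|A_t|-V(t)\le2t+2\sum_{i,k}\min(t,\rho_{ik})
\le2t+2t^{1-D/2}\sum_{i,k}\rho_{ik}^{D/2}=o(t^{1-D}).
\]
Likewise,
\[
s\,\zeta_{A,\Om}(s)-Z(s)=2+2\sum_{i,k}(\lceil n_{ik}\rceil-n_{ik})\rho_{ik}^s
\]
extends holomorphically to $\{\re s>0\}$. The claims now follow from Lemma \ref{key}, as in Step 2
of the proof of Theorem \ref{qp}.
\end{proof}

Let $\theta>1$ be any transcendental number. The quasiperiods $\theta,\theta^2,\theta^3,\dots$ give
a transcendentally $\infty$-quasiperiodic maximal hyperfractal, with no use of \S\ref{bakersec}. The
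quasiperiods $1,\sqrt2,\theta,\theta^2,\dots$ give an algebraically $\infty$-quasiperiodic compact
set. Radunovi\'c \cite{Ra} constructed algebraically quasiperiodic sets at infinity and RFDs, and
recorded the case of compact sets, from \cite[Problem 6.2.3]{fzf}, as still open.

\section{A drum whose poles cancel}

A remark following the theorem in \cite[\S2.6]{rfd} asserts that $(A,\Om)$ remains maximally
hyperfractal if the independence of the $\log m_i$ is replaced by the condition $m_i\to\infty$. The
next example shows that this is not so. Some argument against cancellation, such as \eqref{radial},
is therefore necessary.

\begin{example}\label{cancel}
For each $n\ge1$ and $0\le j<n$, take $2^j$ indices $i$ with $m_i=2^n$, and choose $|\Om_i|$ so that
$r_i^D=2^{-n^2-j}$. Then $m_i\to\infty$. Condition \eqref{size} holds with $C_1=2/(1-2^{1-1/D})$ and
$c_i=m_ir_i^D$, since $\sum_ic_i=\sum_nn2^{n-n^2}<\infty$. With $x:=2^{-s/D}$, formula \eqref{Z}
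becomes
\[
s\,\zeta_{A,\Om}(s)
=\sum_{n\ge1}2(2^n-1)x^{n^2}\,\frac{\sum_{j=0}^{n-1}(2x)^j}{1-(2x)^n}
=\frac{2}{1-2x}\sum_{n\ge1}(2^n-1)x^{n^2}.
\]
The last series converges for $|x|<1$. Thus $\zeta_{A,\Om}$ is meromorphic on $\{\re s>0\}$, although
the poles of the functions $\zeta_{A_i,\Om_i}$ are together dense in $\{\re s=D\}$.
\end{example}

\backmatter

\end{document}
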